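# Tight Lower Bounds for Nonlinear Stencil Computations using Algebraic Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast Fourier transforms advance a linear stencil by $T$ timesteps on a grid of $N$ cells with polynomially less than $NT$ work. Ahmad et al., who proved this, asked which nonlinear stencils can also be accelerated.

We show that no nonlinear scalar polynomial stencil can be. In their model of general aperiodic boundary conditions, each such stencil requires $\Omega(NT)$ arithmetic operations, in every dimension and for all large $N$ and $T$. When $T$ is at most a constant fraction of the grid's side length, the bound holds under any boundary conditions. In that range it extends to every vector-valued polynomial stencil, and every one-dimensional rational stencil, with positive algebraic entropy, which is the standard test for non-integrability.

The bounds are unconditional, match the looping algorithm, and hold even if all linear operations, including Fourier transforms, are free. They follow from a new principle: if one cell's value has exponential degree, then the degree of the whole computation is exponential in its space-time volume.

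## 1 Introduction

A ***stencil*** is a local rule that updates every cell of a grid from its neighbors. Applying it $T$ times to $N$ cells takes $\Theta(NT)$ work if each intermediate value is computed. Ahmad et al. [1] showed that a homogeneous linear stencil allows almost all of these values to be skipped. The schemes used for fluids, reactions and nonlinear waves are not linear, and the first open problem in [1] asks for efficient algorithms for classes of nonlinear stencils and stencils with conditionals. We determine exactly which scalar polynomial stencils can be accelerated, and we give a general obstruction for systems and rational stencils.

**Problem Specification.** The grid is $\Omega=\{0,\dots,n-1\}^d$, with $N=n^d$. Each cell holds $q$ real numbers, and a stencil is ***scalar*** if $q=1$. A stencil $f$ of radius $\sigma\ge1$ defines
$$a_{t+1}[y]=f\big(a_t[y+e]:\ |e|_\infty\le\sigma\big).$$
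Cells whose neighborhoods leave $\Omega$ are set by boundary conditions. The goal is to compute $a_T$ from $a_0$.

We call $f$ ***polynomial*** or ***rational*** if its components are real polynomials or real rational functions. In the rational case we assume that no denominator vanishes identically during the iteration. All constants may depend on $f$ and $d$.

On the infinite lattice, $a_T[0]$ is a tuple of rational functions of $a_0$. Let $\Delta_T\ge1$ bound the total degrees of their reduced numerators and denominators, and be the least such integer. The ***algebraic entropy*** [6, 7, 8] of $f$ is
$$h(f)=\liminf_{T\to\infty}\frac{\log\Delta_T}{T}.$$

**Existing Algorithms.**

**1. [*Looping Algorithms.*]** Nested loops, tiled loops and trapezoidal decompositions apply to every stencil and perform $\Theta(NT)$ work.

**2. [*FFT-Based Algorithms.*]** For affine stencils, the algorithms of [1] perform $O(N\log(NT))$ work on periodic grids and $\tilde O(N+TN^{1-1/d})$ work under general aperiodic boundary conditions. Later papers treat American options [2], coefficients that vary in time and between regions [3], and moving regions [4]. All of them skip timesteps only where the rule is linear.

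**Performance Metrics.** An ***algorithm*** is a computation tree over the reals, which may be chosen separately for each $n$ and $T$. It may use $+,-,\times,\div$, arbitrary constants, and comparisons. This model contains the algorithms of [1]. For lower bounds on work we count only products of two nonconstant values and divisions by nonconstant values, and we call both ***multiplications***. Every fixed linear map is therefore free.

A problem ***requires $L$ multiplications*** if every algorithm, on almost every input, either answers incorrectly or performs at least $L$ multiplications.

It suffices to prove such bounds for straight-line programs. A tree has countably many paths. If it is correct and cheap on a set of positive measure, then so is one of its paths, and two rational functions that agree on such a set are equal.

**Our Lower Bounds.** Table 1 lists the results.

| Stencil | Setting | Work | Result |
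|---|---|---|---|
| Affine | periodic | $O(N\log(NT))$ | [1] |
| Affine | general aperiodic | $\tilde O(N+TN^{1-1/d})$ | [1] |
| Polynomial, $h>0$ | any boundary, $T\le n/(3\sigma)$ | $\Omega(NT)$ | Th. 4.7 |
| Rational, $d=1$, $h>0$ | any boundary, $T\le n/(3\sigma)$ | $\Omega(NT)$ | Th. 4.7 |
| Scalar polynomial, not affine | general aperiodic, no upper limit on $T$ | $\Omega(NT)$ | Th. 5.2 |

*Table 1: Bounds for large $n$ and $T$. Looping matches the last three rows.*

**Our Contributions.**

**1. [*Dichotomy.*]** A scalar polynomial stencil admits $o(NT)$ work under general aperiodic boundary conditions if and only if it is affine.

**2. [*General Obstruction.*]** Positive entropy rules out skipping timesteps, for polynomial systems in any dimension and for rational systems in one dimension.

**3. [*Robustness.*]** In the polynomial case, the bound for $T=O(n)$ persists if we ask only for the final energy, which is a single number, or if we allow constant relative error. It also covers stencils with conditionals such as Godunov's scheme for Burgers' equation.

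## 2 Related Work & Its Limitations

**The Degree Bound.** Let $K$ be the field of complex rational functions in $\nu$ inputs. For a family $B$ of $\nu$ elements of $K$, put
$$V(B)=[K:\mathbb C(B)]$$
if this degree is finite, and $V(B)=0$ otherwise. Thus $V(B)$ counts the complex inputs at which $B$ takes prescribed generic values.

**Theorem 2.1** (Strassen [9]; see [10, Ch. 8]). *If a straight-line program with $L$ multiplications computes every member of $B$, then $V(B)\le2^L$.*

The inputs count as computed, so $B$ may mix inputs and outputs. Our task is to find such a family with $V(B)=2^{\Omega(NT)}$.

**Degree Growth.** Algebraic entropy is due to Bellon and Viallet [6] and was adapted to lattice equations in [7, 8], where zero entropy serves as the criterion for integrability. For monomial maps, the higher degrees are governed by minors of the exponent matrix [11]. The integral in Section 5 is a Mahler measure, whose role as an entropy of linear lattice systems was found by Lind, Schmidt and Ward [12].

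**Limitations of Current Lower Bounds.**

**(1) *Fixed Computation Graph.*** Pebbling bounds in the style of Hong and Kung [13] assume that every space-time cell is evaluated. They do not apply to algorithms such as those of [1].

**(2) *Unproven Assumptions.*** Wolfram [14] argued that many local dynamics admit no computational shortcut. Results such as the P-completeness of Rule 110 [15] support this view, but they concern particular rules and yield only conditional bounds.

**(3) *One Cell at a Time.*** Exponential degree forces $\Omega(T)$ operations and $\Omega(T)$ span for one cell, an argument used by Kung [16]. It does not show that the costs of $N$ cells add up, since nearby cells share almost all their inputs. Beame, Clifford and Machmouchi [17] study such sliding-window questions for time-space tradeoffs.

**Significance of This Paper.** For special stencils, such as scalar polynomials that are nonlinear in an extreme cell, Theorem 2.1 applies directly. To our knowledge, it was not known that exponential degree growth alone forces $\Omega(NT)$ work, nor that the bound holds for every nonlinear scalar polynomial stencil.

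## 3 Applicability of Our Bounds

**Covered Stencil Types.** A scalar polynomial stencil of degree $D\ge2$ has $h=\log D$ (Appendix A.4). This includes explicit polynomial schemes for the Burgers, KdV, Kuramoto–Sivashinsky and Fisher equations, with any explicit Runge–Kutta integrator that leaves the update nonlinear. The same appendix treats leapfrog schemes for nonlinear waves, the Gray–Scott system, and the Navier–Stokes equations with artificial compressibility. Section 4.3 adds conditionals and an example from compressible flow.

**Stencil Types Not Covered.** For rational stencils, nonlinearity alone is not enough. Consider
$$a_{t+1}[x]=a_t[x]\,\frac{1+a_t[x+1]}{1+a_t[x]}.$$
The discrete Cole–Hopf substitution $a[x]=p[x+1]/p[x]$ turns this into $p_{t+1}[x]=p_t[x]+p_t[x+1]$. The entropy is zero, and FFTs compute the cells unaffected by the boundary in nearly linear work.

The restriction $T=O(n)$ cannot be dropped for every choice of boundary conditions. The stencil $a_{t+1}[x]=a_t[x+1]^2$ with zero boundary values gives $a_T=0$ for $T>n$.

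Our bounds do not address piecewise linear stencils, unit-cost exponentials and logarithms, or fixed-accuracy approximation on restricted data such as smooth solutions.

## 4 Interior Lower Bound

**Mathematical Formulation.** Put $R=\sigma T$ and assume $n\ge3R$. The cells of
$$J=[R,n-R)^d,\qquad |J|\ge N/3^d,$$
are unaffected by the boundary at time $T$. Fix a component $g$ of $a_T[0]$, and let $g_y$ be its translate by $y$. Any solver computes $g_y$ for all $y\in J$.

We use only two facts about $g$: it involves only cells of $[-R,R]^d$, and its degree is exponential in $R$. If the problem has further inputs, such as boundary data, we add them to $B$. This does not change $V(B)$.

### 4.1 Polynomial Stencils

Fix a total order on exponent vectors that is compatible with addition. For a nonzero polynomial $p$, let $\ell(p)\in\mathbb Z^\nu$ be the exponent of its largest monomial, and set $\ell(p/p')=\ell(p)-\ell(p')$. Leading exponents add under multiplication. A sum of terms with distinct leading exponents is nonzero, and its leading exponent is the largest of them.

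**Lemma 4.1.** *For a family $B$ of $\nu$ nonzero functions, $V(B)\ge|\det(\ell(\phi))_{\phi\in B}|$.*

*Proof.* Assume the determinant is nonzero, and let $\Lambda$ be the lattice spanned by its rows. Distinct monomials in $B$ have distinct leading exponents. Hence $B$ is algebraically independent, $K/\mathbb C(B)$ is finite, and $\ell$ maps $\mathbb C(B)\setminus\{0\}$ into $\Lambda$. Laurent monomials whose exponents represent the cosets of $\Lambda$ are then linearly independent over $\mathbb C(B)$. There are $|\det|$ cosets. ∎

For a finitely supported array $\mu$, write $\hat\mu(\theta)=\sum_x\mu(x)e^{ix\cdot\theta}$. Integrals denote averages over the torus, and $\log^+=\max(\log,0)$. We need two classical estimates, proved in Appendices A.1 and A.2.

**Lemma 4.2** (Szegő's inequality). *Let $\phi\ge0$ be a nonzero trigonometric polynomial and $Y$ a finite set of lattice points. Let $G$ be the Hermitian matrix with $v^*Gv=\int\phi|\hat v|^2$ for arrays $v$ on $Y$. Then $\log\det G\ge|Y|\int\log\phi$.*

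**Lemma 4.3** (Remez-type inequality). *If $\mu$ is supported in $[-R,R]^d$ and $|\hat\mu(0)|\ge e^{\eta R}$ with $\eta>0$, then*
$$\int\log^+|\hat\mu|\ge\gamma R,\qquad \gamma=\frac\eta2\tanh^d\frac{\eta}{8d}.$$

Suppose the total degrees of the numerator and denominator of $g$ differ by at least $qe^{\eta R}$. For a polynomial, this says $\deg g\ge qe^{\eta R}$. We construct $B$ in three steps.

**[Step 1. Leading Monomial.]** Order the variables lexicographically by cell, and then by component. Order monomials by total degree, breaking ties lexicographically. Translation preserves this order, so $\ell(g_y)$ is the translate of $\ell(g)$.

The entries of $\ell(g)$ sum to the difference of the two degrees. Some component $u$ of the grid data therefore has an exponent array $\mu$ with $|\hat\mu(0)|\ge e^{\eta R}$.

**[Step 2. A Large Minor.]** Let $C=(\mu(x-y))_{y\in J,\,x\in\Omega}$. For $v$ supported on $J$, the vector $C^{\mathsf T}v$ is the full convolution $\mu*v$. The Cauchy–Binet formula and Lemmas 4.2 and 4.3 give
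$$\sum_{|Y|=|X|}(\det C_{Y,X})^2=\det(I+CC^{\mathsf T})\ge\exp\Big(|J|\int\log(1+|\hat\mu|^2)\Big)\ge e^{2\gamma R|J|}.$$
The sum has at most $4^N$ terms, so some minor satisfies $|\det C_{Y,X}|\ge2^{-N}e^{\gamma R|J|}$.

**[Step 3. Exchange.]** Start from the family of all inputs, and replace $\{u_x:x\in X\}$ by $\{g_y:y\in Y\}$. The leading exponents of the resulting family $B$ have determinant $\pm\det C_{Y,X}$. Lemma 4.1 and Theorem 2.1 now give the following.

**Proposition 4.4.** *Suppose $g$ involves only cells of $[-R,R]^d$, and the degrees of its numerator and denominator differ by at least $qe^{\eta R}$. For $n\ge3R$, computing $(g_y)_{y\in J}$ requires $3^{-d}\gamma NR-N$ multiplications.*

### 4.2 1-D Rational Stencils

A rational function can have enormous degree while its numerator and denominator share a leading monomial, so Step 1 may yield nothing. We work with the field degrees themselves, using the following consequence of the Hodge index theorem. It is the triangle inequality for surfaces in $(\mathbb P^1)^4$ that appears in Huang, Huh, Michałek, Wang and Wang [18]. Appendix A.3 proves the form we need.

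**Lemma 4.5.** *Let $K/E$ be a finitely generated extension of transcendence degree two in characteristic zero. Put $\langle\phi,\psi\rangle=[K:E(\phi,\psi)]$ if this is finite, and $0$ otherwise. For all $\phi_1,\dots,\phi_4\in K$,*
$$\sqrt{\langle\phi_1,\phi_4\rangle\langle\phi_2,\phi_3\rangle}\le\sqrt{\langle\phi_1,\phi_2\rangle\langle\phi_3,\phi_4\rangle}+\sqrt{\langle\phi_1,\phi_3\rangle\langle\phi_2,\phi_4\rangle}.$$

Let $d=1$. Suppose $g$ has degree at least $e^{\eta R}$ in a single variable $u_{s_0}$, where $u$ is one component of the data and $0<\eta\le1$.

In this subsection, $K$ is generated by the initial data on all of $\mathbb Z$. Let $V_k^s$ be the degree of $K$ over the field generated by $g_0,\dots,g_{k-1}$ and all inputs except $u_s,\dots,u_{s+k-1}$. As before, we use $0$ for an infinite degree. Then
$$V_0^s=1,\qquad V_1^{s_0}\ge e^{\eta R},\qquad V_k^s=0\quad(k\ge1,\ |s|>R).$$
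The middle relation holds because $[F(u):F(g)]=\deg_u g$ for any field $F$ and nonconstant $g\in F(u)$. The last holds because either $g_0$ or $g_{k-1}$ involves none of the omitted inputs.

**[Step 1. A Recurrence Inequality.]** We claim that for $k\ge1$,
$$\boxed{V_k^s\le\sqrt{V_{k-1}^sV_{k+1}^s}+\sqrt{V_k^{s-1}V_k^{s+1}}.}\tag{1}$$
This is an analogue of the Desnanot–Jacobi identity for Toeplitz minors.

We may assume $V_k^s>0$. Let $E$ be generated by $g_1,\dots,g_{k-1}$ and all inputs except $u_s,\dots,u_{s+k}$. We omitted $k+1$ inputs and adjoined $k-1$ elements, so $K/E$ has transcendence degree at least two. It is exactly two because $K/E(u_{s+k},g_0)$ is finite. Translation invariance gives
$$\begin{aligned}
\langle u_s,g_k\rangle&=V_k^s,&\langle u_s,u_{s+k}\rangle&=V_{k-1}^s,&\langle u_s,g_0\rangle&=V_k^{s+1},\\
\langle u_{s+k},g_0\rangle&=V_k^s,&\langle g_0,g_k\rangle&=V_{k+1}^s,&\langle u_{s+k},g_k\rangle&=V_k^{s-1}.
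\end{aligned}$$
Lemma 4.5, applied to $(u_s,u_{s+k},g_0,g_k)$, is now (1).

**[Step 2. Maximum Principle.]** Choose $\delta\in(0,1]$ with
$$2\delta\log\frac{16e}{\eta\delta}\le\frac\eta4.$$
Assume $R\ge2/\delta$, and put $m=\lfloor\delta R\rfloor$ and $b=\eta/(4R)$. Let $A\ge0$ be the least number such that $V_m^s\le e^{mA}$ for all $s$. Define
$$\Phi(k,s)=kA+bk(R^2-s^2)+2\sum_{i=1}^{m-1}\min(k,i)\log\frac4{bi}.$$
We claim that $V_k^s\le e^{\Phi(k,s)}$ for $0\le k\le m$ and $|s|\le R$.

The claim holds for $k=0$ and $k=m$. If it fails elsewhere, the ratio $V_k^se^{-\Phi(k,s)}$ attains a maximum $\rho>1$ at some $(k,s)$ with $0<k<m$. All four neighbors of this point satisfy $V\le\rho e^\Phi$, since $V$ vanishes at any neighbor with $|s|=R+1$.

The second difference of $\Phi$ in $k$ is $2\log(bk/4)$, and its second difference in $s$ is $-2bk$. Dividing (1) by $V_k^s$ and using $0<bk\le1$, we obtain
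$$1\le\frac{bk}4+e^{-bk}\le1-\frac{bk}4.$$
This contradiction proves the claim.

**[Step 3. One Block.]** Evaluate the claim at $(1,s_0)$. Since $m!\ge(m/e)^m$,
$$\eta R\le A+bR^2+2m\log\frac{4e}{bm}\le A+\frac{\eta R}2.$$
The second inequality uses the choice of $\delta$ and the fact that $x\log(4e/(bx))$ increases for $0<x<4/b$. Thus $A\ge\eta R/2$, and some $s$ with $|s|\le R$ satisfies
$$V_m^s\ge e^{\eta Rm/2}.$$

**[Step 4. Tiling.]** The outputs and omitted inputs that define $V_m^s$ involve only cells of $[-R,2R)$. Place $\lfloor n/(3R)\rfloor\ge n/(6R)$ disjoint translates of this interval in the grid, and make the same exchange in each. The blocks use disjoint variables, so their numbers of solutions multiply. The resulting family has
$$\log V(B)\ge\frac n{6R}\cdot\frac{\eta Rm}2\ge\frac{\eta\delta}{24}\,nR.$$

**Proposition 4.6.** *Let $d=1$ and $0<\eta\le1$. Suppose $g$ involves only cells of $[-R,R]$ and has degree at least $e^{\eta R}$ in one variable. For $R\ge2/\delta$ and $n\ge3R$, computing $(g_y)_{y\in J}$ requires $\eta\delta NR/24$ multiplications.*

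**Theorem 4.7.** *Let $f$ be a polynomial stencil in any dimension, or a rational stencil in one dimension, with $h(f)>0$. There are constants $c,T_0>0$ such that, for $T_0\le T\le n/(3\sigma)$ and any boundary conditions, computing $a_T$ requires $cNT$ multiplications and span $cT$.*

*Proof.* Take $\eta=\min(1,h/(2\sigma))$. For large $T$, some component $g$ of $a_T[0]$ has degree at least $q(2R+1)^de^{\eta R}$. If $f$ is polynomial, Proposition 4.4 applies. In the rational case, $g$ has at most $q(2R+1)^d$ variables, so its degree in one of them is at least $e^{\eta R}$, and Proposition 4.6 applies.

A binary operation at most doubles the larger degree of its operands. The span is therefore at least $\log_2\Delta_T$. ∎

### 4.3 Generalizations

**Conditionals.** Suppose a stencil with conditionals agrees, near a constant steady state, with a stencil $f$ that is regular there and satisfies Theorem 4.7. For an open set of initial data, every value that influences $J$ stays in this neighborhood. The theorem holds for almost every input, so it applies on that open set.

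For example, near any positive constant state, Godunov's scheme for Burgers' equation is
$$a_{t+1}[x]=a_t[x]-\frac{\Delta t}{2\Delta x}\big(a_t[x]^2-a_t[x-1]^2\big).$$

**A Single Output.** Let $f$ be polynomial with $h>0$, and let the grid be periodic. For large $T\le n/(6\sigma)$, computing the energy $\sum_y|a_T[y]|^2$ requires $\Omega(NT)$ multiplications (Appendix A.5).

**Approximate Outputs.** Let $f$ be polynomial with $h>0$, and let $T\le n/(3\sigma)$ be large. Suppose a finite computation tree returns each output value $v$ to within $|v|/2+1$ on every real input. Then it performs $\Omega(NT)$ multiplications in the worst case (Appendix A.6).

**Multi-Dimensional Rational Stencils.** Proposition 4.4 covers these whenever the degrees of a numerator and its denominator differ by $2^{\Omega(T)}$. Appendix A.7 gives a second sufficient condition, which covers the Lax–Friedrichs scheme for the isothermal Euler equations in every dimension.

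## 5 Aperiodic Lower Bound

Once $\sigma T$ exceeds $n/2$, the boundary can influence every cell, and Section 4 no longer applies. We now remove the upper limit on $T$ for scalar polynomial stencils.

### 5.1 General Boundary Conditions

Put $\Omega_k=[k\sigma,n-k\sigma)^d$. The stencil updates $\Omega_1$, and the boundary conditions set $\Omega\setminus\Omega_1$. A boundary rule of radius $\sigma$ reads the ***rim*** $\Omega\setminus\Omega_2$. A solver that treats this rule as a black box must supply the rim at each timestep and accept whatever values are returned.

We therefore define the ***general aperiodic problem*** as follows.

- The inputs are $a_0$ and the values on $\Omega\setminus\Omega_1$ at times $1,\dots,T$.
- The outputs are $a_T$ and the values on the rim at all times.

Revealing the boundary values in advance only makes the problem easier. For affine stencils, the aperiodic algorithm of [1] solves it in $\tilde O(N+TN^{1-1/d})$ work, because its recursion computes a layer of constant thickness at every timestep.

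### 5.2 Removing the Limit on the Number of Timesteps

Let $f$ be scalar of degree $D\ge2$. Identify each monomial of $f$ with its exponent array $\beta$, and write $|\beta|=\sum_e\beta(e)$ and $\beta(z)=\sum_e\beta(e)z^e$. Let $W$ be the set of space-time cells that are inputs or outputs. The number $\nu$ of inputs satisfies
$$\nu\le|W|=O(N+NT/n).$$

**[Step 1. One Monomial Dominates.]** Choose $z\in\mathbb R_{>0}^d$ so that the monomials of $f$ have distinct values $\beta(z)$. Let $\alpha$ be the monomial of degree $D$ with the largest value. Define weights
$$w(t,x)=D^t+\epsilon\,\alpha(z)^tz^x.$$
Each monomial $\beta$ of $f$ satisfies
$$\sum_e\beta(e)\,w(t,y+e)=|\beta|D^t+\epsilon\,\alpha(z)^tz^y\beta(z).$$
Take $\epsilon>0$ small enough, depending on $n$ and $T$. Then for all $t<T$ and $y\in\Omega_1$, this quantity is maximized only by $\alpha$, and its maximum is $w(t+1,y)$.

Give the input at $(t,x)$ weight $w(t,x)$. Order monomials by total weight, breaking ties lexicographically. By induction on $t$, the exponent $\ell(t,x):=\ell(a_t[x])$ has weight $w(t,x)$, and
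$$\ell(t+1,y)=\sum_e\alpha(e)\,\ell(t,y+e)\qquad(0\le t<T,\ y\in\Omega_1).\tag{2}$$

**[Step 2. Space-Time Volume.]** Let $M$ be the matrix with rows $\ell(t,x)$, indexed by $[0,T]\times\Omega$. Define
$$(Pv)(t,y)=v(t+1,y)-\sum_e\alpha(e)\,v(t,y+e).$$
Let $C$ be the matrix of $P$ with rows indexed by $[0,T)\times\Omega_1$. Equation (2) says $CM=0$.

Write $C=(C_1\ C_2)$, with the input cells first. The block $C_2$ is unit triangular when ordered by time. With $X=C_2^{-1}C_1$ we have $M=\binom{I}{-X}$, and hence
$$\det(M^{\mathsf T}M)=\det(I+XX^{\mathsf T})=\det(CC^{\mathsf T}).$$
Apply Lemma 4.2 in dimension $d+1$, with $\phi=|e^{i\tau}-\hat\alpha(\theta)|^2$. Jensen's formula in $\tau$ gives
$$\det(M^{\mathsf T}M)\ge e^{2\lambda T|\Omega_1|},\qquad\lambda=\int\log^+|\hat\alpha|.\tag{3}$$
Here $\lambda>0$ because $\hat\alpha(0)=D\ge2$.

**[Step 3. Discarding the Hidden Rows.]** An algorithm need not compute any cell outside $W$. We show that deleting those rows loses little volume. The tool is a discrete analogue of Hörmander's inequality for compactly supported functions [19], proved in Appendix A.8. All norms are Euclidean.

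**Lemma 5.1.** *If $v$ has finite support contained in $\mathbb Z\times\Omega$, then $\|Pv\|\ge(n+2\sigma)^{-2\sigma d}\|v\|$.*

Take $v$ in the column space of $M$, extended by zero. Split it as $v=v_W+v'$, where $v_W$ is its restriction to $W$. Then $v'$ is supported on $[1,T-1]\times\Omega_2$, so $Pv'$ is supported on $[0,T)\times\Omega_1$. On that set $Pv=0$, and therefore
$$\|Pv'\|\le\|Pv_W\|\le(1+D)\|v_W\|.$$
Lemma 5.1 yields $\|v\|\le\kappa\|v_W\|$, with $\kappa=1+(1+D)(n+2\sigma)^{2\sigma d}$. In terms of the submatrix $M_W$ of rows in $W$,
$$M^{\mathsf T}M\preceq\kappa^2M_W^{\mathsf T}M_W.\tag{4}$$

**[Step 4. A Large Minor.]** By (3) and (4),
$$\det(M_W^{\mathsf T}M_W)\ge\kappa^{-2\nu}e^{2\lambda T|\Omega_1|}.$$
The left side is a sum of at most $2^{|W|}$ squared $\nu\times\nu$ minors. Let $B$ consist of the inputs and outputs that index the largest one. Lemma 4.1 gives
$$\log V(B)\ge\lambda T(n-2\sigma)^d-O\big((N+NT/n)\log n\big).\tag{5}$$

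**Theorem 5.2.** *Let $f$ be a scalar polynomial stencil of degree at least two, in any dimension. There are constants $c,n_0,T_0>0$ such that the general aperiodic problem requires $cNT$ multiplications for all $n\ge n_0$ and $T\ge T_0$.*

*Proof.* If $T\ge n/(3\sigma)$, the error term in (5) is $O(NT\log n/n)$, and Theorem 2.1 gives the result. For smaller $T$, use Theorem 4.7 with $h(f)=\log D$. ∎

**Corollary 5.3.** *For a scalar polynomial stencil, the general aperiodic problem takes $\tilde O(N+TN^{1-1/d})$ work if the stencil is affine, and $\Theta(NT)$ work otherwise.*

## 6 Conclusion

Among scalar polynomial stencils, the affine ones handled by Ahmad et al. are the only ones whose timesteps can be skipped under general boundary conditions. On grids wider than the light cone, the same obstruction holds for all polynomial systems and all one-dimensional rational systems of positive algebraic entropy. For these problems, looping is work-optimal up to a constant factor.

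Three questions remain open: (1) whether Theorem 4.7 holds for all rational stencils of positive entropy when $d\ge2$, (2) whether the scalar dichotomy holds on periodic grids when $T\gg n$, and (3) whether every stencil of zero entropy admits $o(NT)$ work.

## A Appendix

### A.1 Proof of Lemma 4.2

Let $v_1,\dots,v_{|Y|}$ be an orthonormal eigenbasis of $G$. Each $|\hat v_j|^2$ has average $1$, so Jensen's inequality gives
$$\log(v_j^*Gv_j)\ge\int|\hat v_j|^2\log\phi.$$
Sum over $j$, and use $\sum_j|\hat v_j(\theta)|^2=|Y|$. ∎

### A.2 Proof of Lemma 4.3

The polynomial $p(z)=(z_1\cdots z_d)^R\sum_x\mu(x)z^x$ has degree at most $2R$ in each variable. For $0<r<1$, let $H_r$ be the maximum of $|p|$ on the torus $|z_1|=\dots=|z_d|=r$.

Apply the maximum principle to $p/z_i^{2R}$ on $|z_i|\ge r$, one variable at a time. This gives $|\hat\mu(0)|\le r^{-2dR}H_r$. The function $\log^+|p|$ is nonnegative and subharmonic in each variable, so the bound on the Poisson kernel gives
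$$\log H_r\le\Big(\frac{1+r}{1-r}\Big)^d\int\log^+|\hat\mu|.$$
With $r=e^{-\eta/(4d)}$ we have $\log H_r\ge\eta R/2$ and $(1-r)/(1+r)=\tanh(\eta/(8d))$. ∎

### A.3 Proof of Lemma 4.5

Replacing $E$ by its algebraic closure in $K$ divides all six degrees by the same number. The extension is then regular, so extending scalars to $\bar E$ preserves the degrees.

We may thus take $K$ to be the function field of a smooth irreducible projective surface over an algebraically closed field, on which each $\phi_i$ is a morphism to $\mathbb P^1$. Let $F_i$ be the pullback of the class of a point. Then $F_i^2=0$ and $F_i\cdot F_j=\langle\phi_i,\phi_j\rangle$.

By the Hodge index theorem [20, V.1.9], the matrix $G=(F_i\cdot F_j)$ has at most one positive eigenvalue. Its trace is zero, so it is not negative definite. Hence $\det G\le0$.

Let $x,y,z$ be the three square roots in the lemma, in order. Expanding the determinant gives
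$$\det G=-(x+y+z)(-x+y+z)(x-y+z)(x+y-z).$$
This would be positive if $x>y+z$. ∎

### A.4 Degree Growth

Let $f$ be scalar of degree $D\ge2$, and use the monomial order of Section 4.1. Suppose $a_t[0]$ has degree $D^t$ and leading exponent $\mu\ne0$. A monomial $\beta$ of $f$ contributes a term to $a_{t+1}[0]$ with leading exponent $\beta*\mu$. These exponents are distinct, because Laurent polynomials form an integral domain. The largest one survives and has degree $D^{t+1}$. Thus $\Delta_T=D^T$.

Linear terms from earlier timesteps have lower degree, so the same argument covers leapfrog schemes.

For a system of degree $D$, let $f_D$ be its homogeneous part of degree $D$. The part of $a_T[0]$ of degree $D^T$ is the $T$th iterate of $f_D$. Suppose that, for some fixed vector $v\ne0$, the map $f_D$ preserves fields of the form $a[x]=u[x]v$ and acts on $u$ as a nonzero scalar stencil. By the scalar case its iterates are nonzero, so $h=\log D$. With forward Euler time stepping, this applies to:

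- the Gray–Scott system, where $f_D=\Delta t\,(-a_1a_2^2,\ a_1a_2^2)$ and $v=(1,-1)$;
- Navier–Stokes with artificial compressibility and central differences, where $f_D$ is the advection term and $v$ selects one velocity component.

### A.5 Computing the Energy

Let $\mathcal E=\sum_y|a_T[y]|^2$. Squares of real polynomials cannot cancel in top degree, so $\deg\mathcal E=2\Delta_T$. Some partial derivative $\partial\mathcal E/\partial u_x$ therefore has degree $2\Delta_T-1$. By periodicity, these derivatives are translates of one polynomial that involves only cells of $[-2R,2R]^d$.

The Baur–Strassen theorem [21] states that if $L$ multiplications compute a rational function, then $3L$ multiplications compute all its first partial derivatives. Proposition 4.4, with radius $2R$, gives $3L=\Omega(NT)$. ∎

### A.6 Approximate Outputs

Take the family $B$ from Section 4.1. Choose positive, rationally independent weights $w_1,\dots,w_\nu$ that order the finitely many monomials occurring in $B$ as they were ordered there. Let $\ell_w$ be the leading exponent for the order defined by these weights.

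On the inputs $(\rho^{w_1},\dots,\rho^{w_\nu})$, every nonzero rational function $\phi$ is asymptotic to a nonzero multiple of $\rho^{\,w\cdot\ell_w(\phi)}$ as $\rho\to\infty$. The tree therefore follows one fixed path for all large $\rho$.

Let $\tilde g_y$ be the rational function that this path returns in place of $g_y$. Since $|g_y|\to\infty$, the error guarantee bounds $|\tilde g_y/g_y|$ above and away from zero. Rational independence then forces $\ell_w(\tilde g_y)=\ell_w(g_y)$.

Replacing each $g_y$ by $\tilde g_y$ in $B$ thus leaves the determinant in Lemma 4.1 unchanged. The path performs $\Omega(NT)$ multiplications. ∎

### A.7 A Criterion for Rational Stencils in Any Dimension

Suppose $f=\phi(a[e])+f'$, where $f'$ involves only offsets lexicographically smaller than $e$. Suppose also that the rational map $\phi$ of $\mathbb C^q$ is generically $D$-to-one, with $D\ge2$.

Over the field generated by the cells before $y+Te$, the map $a_0[y+Te]\mapsto a_T[y]$ is a composition of $T$ maps of the form $\phi+\text{constant}$. Its degree is $D^T$. Exchange $a_0[y+Te]$ for $a_T[y]$ for every $y\in J$. The resulting system is triangular, so $V(B)=D^{T|J|}$. Hence $\Omega(NT)$ multiplications are required when $n\ge3\sigma T$.

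For the Lax–Friedrichs scheme applied to the isothermal Euler equations, take $e=e_1$. With density $\rho$, momentum $m$ and sound speed $c>0$, the map $\phi$ is a constant multiple of
$$(\rho,m)\mapsto\big(s\rho-m_1,\ \ (s-m_1/\rho)\,m-c^2\rho\,e_1\big),\qquad s=\frac{\Delta x}{d\,\Delta t}.$$
If the first coordinate is $j$, the second is $js-j^2/\rho-c^2\rho$. A generic value has two solutions $\rho$, and each determines $m$. So $D=2$. ∎

### A.8 Proof of Lemma 5.1

Identify arrays with Laurent polynomials, so that $P$ is multiplication by $z_0-\sum_e\alpha(e)z^e$.

First consider one variable. If $v$ is supported on $k$ consecutive integers, then
$$\|(z-\zeta)v\|\ge\|v\|/k\qquad\text{for every }\zeta\in\mathbb C.$$
For $|\zeta|\le1$, multiply $z-\zeta$ by $\sum_{j<k}\zeta^jz^{-j-1}$, which has modulus at most $k$ on the unit circle. The product is $1-(\zeta/z)^k$. Multiplication by it does not decrease $\|v\|$, because $v$ and $z^{-k}v$ have disjoint supports. For $|\zeta|>1$, use $\sum_{j<k}\zeta^{-j-1}z^j$ instead.

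Now let $Q$ have exponents in $[-\sigma,\sigma]$, and let $v$ be supported on $n$ consecutive integers. Factoring $Q$ gives
$$\|Qv\|\ge|c|\,(n+2\sigma)^{-2\sigma}\|v\|,$$
where $c$ is the highest coefficient of $Q$. By symmetry, the same holds for the lowest coefficient.

Apply this to $z_1$, with the other variables fixed on the unit circle, and integrate the squared inequality. Repeat for $z_2,\dots,z_d$. We obtain
$$\|Pv\|\ge(n+2\sigma)^{-2\sigma d}\,\|p(z_0)v\|,$$
where $p$ is the coefficient in $P$ of either the lexicographically largest or the smallest spatial offset, as we choose.

If $\alpha$ has a nonzero offset, then one of these two offsets is nonzero, and its coefficient is a nonzero integer. Otherwise $p=z_0-D$. In both cases $|p|\ge1$ on the unit circle. ∎
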